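# A short proof of the distance estimates on Levi corank one domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakumar, Mahajan and Verma, and independently Herbort, estimated the invariant distances on pseudoconvex domains of finite type and Levi corank at most one. We give a short proof that does not use the Catlin–Cho estimates for the infinitesimal metrics, and recovers them. The lower bound comes from one holomorphic map into a strip, built from the Dirichlet problem in a disc by summing twice over dyadic scales. The proof gives the estimates without additive constants, and also for the non-inner Carathéodory distance.

## 1. Introduction

### 1.1. The statement

Let $D=\{r<0\}\subset\mathbb C^n$, $n\ge2$, be a smoothly bounded pseudoconvex domain. Assume that at every boundary point the type is at most $2m$ and the Levi form has at least $n-2$ positive eigenvalues. We take the defining function $r$ to be smooth on $\mathbb C^n$, positive outside $\overline D$, and constant near infinity. Let $U$ be a sufficiently thin tubular neighbourhood of $\partial D$, with $|r|\le1$ on $U$.

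Put $\varepsilon=1/(2m)$. Write $w=(w_1,w',w_n)$ with $w'=(w_2,\dots,w_{n-1})$. Give these three groups of variables, and their conjugates, the weights $\varepsilon$, $1/2$ and $1$.

The theorem is stated in terms of the standard charts of [Ch1] and [BMV, §1]. For $A\in U$, the chart $\Phi^A$ is a polynomial automorphism of $\mathbb C^n$ such that $\Phi^A(A)=0$ and $\rho:=r\circ(\Phi^A)^{-1}-r(A)$ has the form

$$
\rho(w)=2\operatorname{Re}w_n+P(w_1)+|w'|^2+\operatorname{Re}\sum_{\alpha=2}^{n-1}Q_\alpha(w_1)w_\alpha+R(w).\tag{1}
$$

Here $P$ (which is real) and $Q_\alpha$ are polynomials in $w_1,\bar w_1$ of degrees at most $2m$ and $m$, with all monomials divisible by $|w_1|^2$. Every Taylor monomial of $R$ has weight greater than $1$.

These charts come from Taylor's formula. After an affine change, one works degree by degree. The terms $\bar w_\alpha w_1^k$ are removed by completing squares, and the pluriharmonic terms in $(w_1,w')$ are absorbed into $w_n$. We include in $\Phi^A$ the permutation of coordinates used in [BMV]. As usual, all choices are made over a finite cover of $\partial D$, so the degrees and coefficients of $\Phi^A$ and its inverse are bounded independently of $A$. Hence each derivative of $\rho$ is bounded on $\mathbb C^n$, uniformly in $A$.

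Let $a_l$ be the largest modulus of a coefficient of degree $l$ in $P$, and let $b_l$ be the corresponding quantity for the $Q_\alpha$. For thin $U$, $\max_l a_l$ has a positive lower bound. Otherwise a limit of the curves $w_1\mapsto(\Phi^A)^{-1}(w_1,0,0)$ would have contact of order greater than $2m$ with $\partial D$. For $t>0$, omitting terms with zero denominator, put

$$
\tau_1(A,t)=\min_l\min\big\{(t/a_l)^{1/l},\,(\sqrt t/b_l)^{1/l}\big\},\qquad
\tau_2=\dots=\tau_{n-1}=\sqrt t,\qquad \tau_n=t.
$$

With $\delta_D=\operatorname{dist}(\cdot,\partial D)$, set

$$
\eta(A,B)=\log\Big(1+\sum_{j=1}^n\frac{|\Phi^A(B)_j|}{\tau_j(A,\delta_D(A))}\Big),\qquad
\varrho(A,B)=\frac{\eta(A,B)+\eta(B,A)}2 .
$$

(The upper index $n-2$ in the definition of $\eta$ in [BMV] is a misprint for $n-1$, the index used in the proof of the upper bound there.)

Let $\gamma_D,\kappa_D,\beta_D$ be the infinitesimal Carathéodory, Kobayashi and Bergman metrics, and let $d^c_D,d^k_D,d^b_D$ be their integrated distances. Let $d_D^{\rm Cara}$ be the Carathéodory distance, so that $d_D^{\rm Cara}\le d_D^c\le d_D^k$. Constants, including those in $\lesssim$, $\approx$ and $O(\cdot)$, never depend on the points or on the scale $t$.

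**Theorem.** *For all $A,B\in U\cap D$,*

$$
d_D^{\rm Cara}(A,B)\approx d_D^c(A,B)\approx d_D^k(A,B)\approx d_D^b(A,B)\approx\varrho(A,B).
$$

### 1.2. Previous results

Theorem 1.1 of Balakumar–Mahajan–Verma [BMV] states that

$$
\varrho-l\lesssim d_D^c\le d_D^k\lesssim\varrho+L
$$

for some constants $l,L>0$, with the same bounds for $d_D^b$. Herbort [He2] obtained it independently. Earlier, Balogh–Bonk [BB] treated strongly pseudoconvex domains and Herbort [He1] treated $n=2$.

The proof in [BMV] rests on the infinitesimal estimates and the bumping construction of Catlin [Ca] and Cho [Ch1, Ch2]. It also uses Diederich–Fornæss exhaustions, pluricomplex Green functions, a Stein neighbourhood basis, and chains of polydiscs controlled by an engulfing property. Later work on the large-scale geometry of the Kobayashi distance, such as [LPW] and the recent [GW], takes the Catlin–Cho estimates as input. There are elementary scaling proofs of the infinitesimal *Kobayashi* estimate [Be, TT], but they give no lower bound for the Carathéodory metric.

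### 1.3. What is new

The contribution is the proof. It uses none of the results in §1.2, and it never compares charts at different points. Beyond elementary facts, it uses two textbook theorems.

**(H)** (Hörmander [Hö, Theorem 4.4.2].) Let $\psi$ be plurisubharmonic on a pseudoconvex open set $V\subset\mathbb C^n$. Every $\bar\partial$-closed $(0,1)$-form $\omega$ with $\int_V|\omega|^2e^{-\psi}<\infty$ equals $\bar\partial v$ for some $v$ with
$$\int_V|v|^2e^{-\psi}(1+|x|^2)^{-2}\le\int_V|\omega|^2e^{-\psi}.$$

**(K)** (Kohn [Ko]; see also [CS, §6.1].) Let $D$ be any smoothly bounded pseudoconvex domain, and let $s\in\mathbb N$. Every $\bar\partial$-closed $(0,1)$-form $\omega$ in the Sobolev space $W^s(D)$ equals $\bar\partial v$ for some $v$ with $\|v\|_{W^s}\le C_s\|\omega\|_{W^s}$. For $s=n+2$, Sobolev embedding shows that $v$ has Lipschitz constant $\lesssim\|\omega\|_{C^{n+2}(\overline D)}$.

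Neither theorem involves the type or the Levi rank. Both hold on Edigarian's finite type domain of corank two [Ed], where $d^{\rm Cara}$ and $d^k$ are not comparable.

Our statement is slightly stronger than that of [BMV]. It has $l=L=0$, and it covers $d^{\rm Cara}_D$, whereas the chain argument there bounds only the inner distance between distant points. Since [He1, He2] also concern the Carathéodory distance, we claim no priority for these refinements.

Several ingredients are borrowed. Rescaling is Pinchuk's method. Summing approximate peak functions over scales goes back to Bishop, and appears for finite type domains in [Ca, FS, FM]. Prescribing a value by a singular weight is the Hörmander–Bombieri device. Globalizing with (K) is standard in the theory of peak functions. The path used for the upper bound has the same shape as in [BB].

## 2. Scales and bumps

Fix $A\in U\cap D$. Put

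$$
\delta=|r(A)|\approx\delta_D(A),\qquad \Omega=\Phi^A(D)=\{\rho<\delta\}.
$$

The domains $\Omega$ are uniformly bounded. Let $e_n=(0,\dots,0,1)$. Since $\partial\rho/\partial\operatorname{Re}w_n=2$ at the origin, there is a constant $\sigma\in(0,1)$ such that

$$
s\le\rho(w)-\rho(w-se_n)\le3s\qquad(|w|\le3\sigma,\ 0\le s\le\sigma).\tag{2}
$$

Let $S_t$ be the diagonal matrix with entries $\tau_j(A,t)$, and put $\|w\|_t=|S_t^{-1}w|$. The powers of $t$ in the $\tau_j$ lie in $[\varepsilon,1]$, and $\tau_j(A,1)\approx1$. Therefore

$$
\begin{aligned}
\lambda^\varepsilon\|w\|_{\lambda t}&\le\|w\|_t\le\lambda\|w\|_{\lambda t}&&(\lambda\ge1),\\
t^{-\varepsilon}|w|&\lesssim\|w\|_t\lesssim t^{-1}|w|&&(t\le1).
\end{aligned}\tag{3}
$$

In particular, $\eta(A,B)\approx\log(1+\|\Phi^A(B)\|_\delta)$.

Let $N_t(w)$ be the least integer $k\ge0$ with $\|w\|_{2^kt}\le1$. By (3),

$$
\log_2^+\|w\|_t\le N_t(w)\le1+2m\log_2^+\|w\|_t.\tag{4}
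$$

Call a function $u$ on a subset of $\mathbb C^n$ a **$t$-bump** if

$$
|u(w)-1|\lesssim\|w\|_t\qquad\text{and}\qquad|u(w)|\lesssim1/\|w\|_t .
$$

When $t$ is bounded below by a positive constant, the function $1$ is a $t$-bump on any fixed bounded set.

**Lemma 1.** *If $u_k$ is a $2^kt$-bump for each $k\ge0$, with constants independent of $k$, then*

$$
\sum_{k\ge0}(1-u_k)=N_t+O(1).
$$

*Proof.* Fix $w$ and let $N=N_t(w)$. The sum minus $N$ equals

$$
\sum_{k\ge N}(1-u_k(w))-\sum_{k<N}u_k(w).
$$

By (3), $\|w\|_{2^kt}\le2^{-\varepsilon(k-N)}$ for $k\ge N$, and $\|w\|_{2^kt}\ge2^{\varepsilon(N-1-k)}$ for $k<N$. So both sums are dominated by a fixed geometric series. ∎

We use Lemma 1 twice. A sum of plurisubharmonic bumps gives a weight for (H), from which we obtain holomorphic bumps. The sum of those is the map into a strip.

## 3. Plurisubharmonic bumps

For $t\le1$, rescale (1):

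$$
\rho_t(x):=t^{-1}\rho(S_tx)=2\operatorname{Re}x_n+p(x_1)+|x'|^2+\operatorname{Re}\sum_\alpha q_\alpha(x_1)x_\alpha+E(x).
$$

By the definition of $\tau_1$, the largest coefficient among $p$ and the $q_\alpha$ has modulus exactly $1$.

The Taylor monomials of $R$ have weight at least $1+\varepsilon$, so the derivatives of $E$ at $0$ of order at most $2m$ are $O(t^\varepsilon)$. Since every $\tau_j\lesssim t^\varepsilon$, the derivatives of order $2m+1$ are $O(t^{(2m+1)\varepsilon-1})=O(t^\varepsilon)$ everywhere. By Taylor's formula, $E=O(t^\varepsilon)$ in $C^2$ on each compact set, and

$$
\rho_t(0)=0,\qquad|\nabla\rho_t(x)|\lesssim(1+|x|)^{2m+1}\quad(x\in\mathbb C^n).\tag{5}
$$

Let $H$ be the harmonic polynomial equal to $p$ on $\{|x_1|=1\}$. It is obtained by cancelling all factors $|x_1|^2$ in the monomials of $p$, so its coefficients are bounded.

**Lemma 2.** *There is a constant $c\in(0,\frac12)$ such that, as $t\to0$, we have $q_\alpha\to0$ and eventually $H(0)\ge5c$, uniformly over all $A$ with $\delta\le t$.*

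*Proof.* By compactness, it suffices to take a sequence of pairs $(A,t)$ with $t\to0$, along which $p$, $q_\alpha$ and $\delta/t\in[0,1]$ converge, and to show that the limits satisfy $q_\alpha=0$ and $H(0)>0$.

The hypersurfaces $\{\rho_t=\delta/t\}$ are pseudoconvex. Their defining functions converge locally in $C^2$, and the limit has nonvanishing gradient. So the limit hypersurface

$$
2\operatorname{Re}x_n+p(x_1)+|x'|^2+\operatorname{Re}\sum_\alpha q_\alpha(x_1)x_\alpha=\text{const}
$$

is pseudoconvex. Evaluating its Levi form on the complex tangent vector $(1,0,\dots,0,*)$ gives

$$
\Delta p(x_1)+\operatorname{Re}\sum_\alpha x_\alpha\,\Delta q_\alpha(x_1)\ge0\qquad\text{for all }(x_1,x').
$$

Since $x'$ is arbitrary, $\Delta q_\alpha=0$ and $\Delta p\ge0$. All monomials of $q_\alpha$ and $p$ are divisible by $|x_1|^2$, so $q_\alpha=0$. Then $p$ has a coefficient of modulus $1$, so it is subharmonic and not harmonic. The strong maximum principle gives $H(0)>p(0)=0$. ∎

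Lemma 2 also shows that omitting the $b_l$ changes $\tau_1(A,\delta)$ by at most a bounded factor. So the Theorem holds for both versions of $\tau_1$ given in [BMV].

**Lemma 3.** *For every $t\ge\delta$ there is a continuous plurisubharmonic $t$-bump $u_t$ on $\{|w|<3\sigma,\ \rho(w)<ct\}$.*

*Proof.* For $t$ above a small constant, take $u_t=1$. We may therefore assume that $t$ is as small as needed, and in particular that $H(0)\ge5c$.

Let $C_0$ be a constant bounding $|p|$, and hence $|H|$, on the closed unit disc. Fix a constant $M$ with

$$
M\ge4C_0,\qquad M\ge\frac{(1+C_0)^2}{4c},\qquad M^2>1+C_0+2M .
$$

Consider the box and the pluriharmonic function

$$
X=\{|x_1|<1,\ |x'|<M,\ |x_n|<M\},\qquad
\ell(x)=H(x_1)+\operatorname{Re}\Big(2x_n+\frac{x_n^2}{2M}\Big).
$$

Then $\ell(0)\ge5c$. We claim that $\ell\le3c$ on $\partial X\cap\{\rho_t<c\}$.

Let $x\in\overline X$ satisfy $\rho_t(x)<c$, and put $y=\operatorname{Re}x_n$. For small $t$, the terms involving $q_\alpha$ and $E$ have total modulus less than $c$ on $\overline X$. Hence

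$$
2y+|x'|^2<s,\qquad\text{where } s:=2c-p(x_1),\quad|s|\le1+C_0 .
$$

This excludes $|x'|=M$. The function $2y+y^2/M$ increases for $y\ge-M$, so it is at most $s+s^2/(4M)\le s+c$. Since $\operatorname{Re}x_n^2=2y^2-|x_n|^2$, we obtain

$$
\ell(x)\le3c+\big(H(x_1)-p(x_1)\big)-\frac{|x_n|^2}{2M}.
$$

If $|x_1|=1$, then $H-p=0$. If $|x_n|=M$, then $H-p\le2C_0\le|x_n|^2/(2M)$. The claim follows.

Define

$$
u=\frac{\max(\ell-4c,0)}{\ell(0)-4c}\ \text{ on }X,\qquad u=0\ \text{ off }X .
$$

Within $\{\rho_t<c\}$, the function $u$ vanishes near $\partial X$. It is therefore continuous and plurisubharmonic on $\{\rho_t<c\}$. It is uniformly bounded, vanishes off $X$, is uniformly Lipschitz on $X$, and equals $1$ at $0$. Thus $u_t=u\circ S_t^{-1}$ is a $t$-bump. ∎

## 4. Holomorphic bumps

**Lemma 4.** *For every $t\ge\delta$ there is a holomorphic function $g_t$ on $\Omega$ with*

$$
|g_t(w)-1|\lesssim\|w\|_t,\qquad|g_t(w)|\lesssim(1+\|w\|_t)^{-n-1}.\tag{6}
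$$

*In particular, $g_t$ is a $t$-bump.*

*Proof.* For $t>\sigma$, take $g_t=1$. Assume now that $\delta\le t\le\sigma$.

*Step 1: a translate of $\Omega$ and a weight.* The open set $W=(\Omega+te_n)\cap\{|w|<3\sigma\}$ is pseudoconvex. By (2),

$$
\{|w|<3\sigma,\ \rho<\delta+t\}\subset W\subset\{|w|<3\sigma,\ \rho<4t\}.
$$

Put $V=S_t^{-1}W$ and $V'=S_t^{-1}(\Omega\cap\{|w|<2\sigma\})$, and note that $0\in V'$. By the first inclusion, (5), and the uniform boundedness of $S_t$, there is a constant $c_1\in(0,1)$ such that

$$
\mathbb B\big(x,\ c_1(1+|x|)^{-2m-1}\big)\subset V\qquad(x\in V').\tag{7}
$$

Let $T=4t/c$. By the second inclusion and Lemma 3, the finite sum

$$
\varphi(x)=\sum_{k\ge0}\big(u_{2^kT}(S_tx)-1\big)
$$

is plurisubharmonic on $V$. By Lemma 1, it equals $-N_T(S_tx)+O(1)$. Since $\|S_tx\|_T\approx|x|$, (4) shows that $\varphi\le-\log(1+|x|)+O(1)$ on $V$, and that $\varphi=O(1)$ on $\mathbb B(0,c_1)$.

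*Step 2: a local bump.* Fix $\chi\in C_c^\infty(\mathbb B(0,c_1))$ equal to $1$ near $0$. Let $K$ be a large constant, chosen below in terms of $m$ and $n$. Apply (H) on $V$ with

$$
\omega=\bar\partial\chi,\qquad\psi=2K\varphi+2n\log|x| .
$$

The right side of the inequality in (H) is $O(1)$. If $v$ is the solution, then $f=\chi-v$ is holomorphic on $V$. Since $|x|^{-2n}$ is not integrable at $0$, we have $v(0)=0$, so $f(0)=1$. The upper bound on $\varphi$ gives

$$
\int_V|f|^2(1+|x|)^{2K-2n-4}\lesssim1 .
$$

The Cauchy estimates on the balls (7) now give, for $x\in V'$,

$$
|\partial^\nu f(x)|\lesssim(1+|x|)^{-K+n+2+(2m+1)(n+|\nu|)} .
$$

Choose $K$ so large that

$$
|\partial^\nu f(x)|\lesssim(1+|x|)^{-2m(2n+3)}\qquad(x\in V',\ |\nu|\le n+2).\tag{8}
$$

We also have $|f(x)-1|\lesssim|x|$ on $V'$. For $|x|\le c_1/2$ this follows from the Cauchy estimates on $\mathbb B(0,c_1)$, and elsewhere it follows from (8).

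*Step 3: a global bump.* Let $F=f\circ S_t^{-1}$, and fix $\theta\in C_c^\infty(\mathbb B(0,2\sigma))$ equal to $1$ on $\mathbb B(0,\sigma)$. The function $\theta F$, extended by zero, is smooth on $\overline\Omega$. Wherever $\theta\ne1$, (3) gives $\|w\|_t\gtrsim t^{-\varepsilon}\ge1$. Together with Step 2, this shows that $\theta F$ satisfies both estimates in (6).

Each derivative in $w$ costs at most a factor $O(1/t)$. So (8), applied where $|x|\gtrsim t^{-\varepsilon}$, yields

$$
\|\bar\partial(\theta F)\|_{C^{n+2}(\overline\Omega)}=\|F\,\bar\partial\theta\|_{C^{n+2}(\overline\Omega)}\lesssim t^{2n+3}\,t^{-n-2}=t^{n+1}.
$$

Apply (K) on the fixed domain $D$, transport the solution by $\Phi^A$, and subtract its value at $0$. This gives a function $\tilde v$ on $\Omega$ with

$$
\bar\partial\tilde v=\bar\partial(\theta F),\qquad|\tilde v(w)|\lesssim t^{n+1}|w| .
$$

On $\Omega$ we have $|w|\lesssim1$ and $|w|\lesssim\|w\|_t\lesssim1/t$. Hence $|\tilde v|$ is bounded by a constant times each of the right sides in (6). Take $g_t=\theta F-\tilde v$. ∎

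## 5. Proof of the Theorem

Let $w=\Phi^A(B)$. The invariant distances between $A$ and $B$ in $D$ equal those between $0$ and $w$ in $\Omega$. Recall that $\eta(A,B)\approx\log(1+\|w\|_\delta)$.

### The lower bound

The finite sum

$$
h=\sum_{k\ge0}(1-g_{2^k\delta})
$$

is holomorphic on $\Omega$, and $h(0)=0$. By Lemma 1, $|h-N_\delta|\le C_1$ for a constant $C_1>0$. Since $N_\delta$ is real, $|\operatorname{Im}h|\le C_1$. So $e^{h/C_1}$ maps $\Omega$ into the right half-plane and sends $0$ to $1$. In that half-plane, the Poincaré distance from $1$ to $\zeta$ is at least $\frac12\log|\zeta|$. By (4),

$$
d^{\rm Cara}_\Omega(0,w)\ge\frac{\operatorname{Re}h(w)}{2C_1}\ge\frac{\log_2^+\|w\|_\delta-C_1}{2C_1}.\tag{9}
$$

To remove the additive constant, note that $g_\delta$ and the functions

$$
G_j(z)=g_\delta(z)\,z_j/\tau_j(A,\delta)\qquad(1\le j\le n)
$$

are uniformly bounded on $\Omega$, by (6). Using them as test functions gives

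$$
d^{\rm Cara}_\Omega(0,w)\gtrsim|g_\delta(w)-1|+|g_\delta(w)|\,\|w\|_\delta\ge\min(1,\|w\|_\delta).\tag{10}
$$

Use (9) when $\|w\|_\delta$ exceeds a large constant, and (10) otherwise. This gives $d_D^{\rm Cara}(A,B)\gtrsim\eta(A,B)$. Exchanging $A$ and $B$, we obtain $d_D^{\rm Cara}\gtrsim\varrho$.

### The upper bound

By symmetry we may assume $|r(A)|\le|r(B)|$, that is, $\rho(w)\le0$. By (5), there is a constant $C_2\ge1$ such that

$$
|\rho(z)|\le C_2\,t\,\|z\|_t\qquad(t\le1,\ \|z\|_t\le2).\tag{11}
$$

Thus $\Omega$ contains the ellipsoid $\mathcal E=\{\|z\|_\delta<1/C_2\}$. It follows that $d^k_\Omega(0,w)\lesssim\|w\|_\delta$ when $\|w\|_\delta\le1/(2C_2)$. By (4), it remains to prove

$$
d^k_\Omega(0,w)\lesssim1+N,\qquad N=N_\delta(w).
$$

Put $t=2^N\delta$, so that $\|w\|_t\le1$. We use the elementary bound $\kappa(z,\xi)\le|\xi|/\operatorname{dist}(z,\text{boundary})$, valid in any domain.

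Suppose first that $t$ is below a small constant. Then $s_0:=2C_2t\le\sigma$, and the ellipsoid $\mathcal E'=\{\|z\|_t<2\}$ lies in $\mathbb B(0,3\sigma)$. By (2) and (11), $\rho\le0$ on $\mathcal E'-s_0e_n$. So this translate lies in $\Omega$, and

$$
d^k_\Omega(-s_0e_n,\ w-s_0e_n)\le\operatorname{artanh}\tfrac12 .
$$

For $z\in\{0,w\}$ and $0\le s\le s_0$, (2) gives $\rho(z-se_n)\le-s$. Since $\rho$ is uniformly Lipschitz and equals $\delta$ on $\partial\Omega$, the point $z-se_n$ is at distance $\gtrsim\delta+s$ from $\partial\Omega$. Hence

$$
d^k_\Omega(z,\ z-s_0e_n)\lesssim\int_0^{s_0}\frac{ds}{\delta+s}\lesssim1+N .
$$

The triangle inequality completes this case.

If $t$ is not below that constant, then $\log(1/\delta)\lesssim1+N$. Move $A$ and $B$ along the inner normals of $\partial D$ into a fixed compact subset of $D$. Since $\delta_D(A),\delta_D(B)\gtrsim\delta$, this gives

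$$
d_D^k(A,B)\lesssim1+\log(1/\delta)\lesssim1+N .
$$

Thus $d^k_D(A,B)\lesssim\eta(A,B)\le2\varrho(A,B)$. Together with the lower bound,

$$
\varrho\lesssim d_D^{\rm Cara}\le d^c_D\le d^k_D\lesssim\varrho .
$$

### The Bergman distance

By definition, $\beta_\Omega(0,\xi)=I_1(\xi)/I_0$, where

$$
I_0=\sup|f(0)|,\qquad I_1(\xi)=\sup\{|df(0)\xi|:f(0)=0\},
$$

and $f$ ranges over holomorphic functions with $\|f\|_{L^2(\Omega)}\le1$. Multiplying $f$ by holomorphic maps into the unit disc that vanish at $0$ gives the classical inequality $\gamma_\Omega(0,\xi)\le\beta_\Omega(0,\xi)$.

Let $J=\det S_\delta$. Since $(1+|x|)^{-2n-2}$ is integrable on $\mathbb C^n$, (6) gives $\|g_\delta\|_{L^2(\Omega)}\lesssim J$. Hence $I_0\gtrsim1/J$. The Cauchy estimates on $\mathcal E$ give $I_1(\xi)\lesssim\|\xi\|_\delta/J$. Finally, the test functions $G_j$ give $\gamma_\Omega(0,\xi)\gtrsim\|\xi\|_\delta$. Therefore

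$$
\|\xi\|_\delta\lesssim\gamma_\Omega(0,\xi)\le\beta_\Omega(0,\xi)\lesssim\|\xi\|_\delta .\tag{12}
$$

By biholomorphic invariance, $\beta_D\approx\gamma_D$ on $U\cap D$. On the compact set $D\setminus U$, both metrics are comparable to the Euclidean one. Integrating along curves gives $d^b_D\approx d^c_D$, which completes the proof. ∎

**Remark.** The inclusion $\mathcal E\subset\Omega$ also gives $\kappa_\Omega(0,\xi)\lesssim\|\xi\|_\delta$. With (12) and $\gamma\le\kappa$, this recovers the Catlin–Cho estimate in the form

$$
\gamma_D(A,\xi)\approx\kappa_D(A,\xi)\approx\beta_D(A,\xi)\approx\sum_{j=1}^n\frac{|(d\Phi^A(A)\xi)_j|}{\tau_j(A,\delta_D(A))}\qquad(A\in U\cap D).
$$
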